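# A short proof of the Rimányi–Tarasov–Varchenko theorem on K-theoretic stable envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi, Tarasov and Varchenko proved that three conditions on fixed-point restrictions define unique classes in the equivariant K-theory of the cotangent bundle of a partial flag variety, and that trigonometric weight functions represent these classes. We give a short elementary proof of both statements. The point is that a Demazure–Lusztig operator carries a solution of the conditions for one fixed point to a solution for the next. Each condition is read off from one two-term identity. The same induction works for every slope.

## 1. The theorem

Fix $\lambda=(\lambda_1,\dots,\lambda_N)\in\mathbb Z_{\ge0}^N$ with sum $n$. Let $\mathcal F_\lambda$ be the corresponding partial flag variety, and let $\mathbb T=(\mathbb C^\times)^{n+1}$.

A *word* is a map $J:\{1,\dots,n\}\to\{1,\dots,N\}$ that takes each value $k$ exactly $\lambda_k$ times. Words index the $\mathbb T$-fixed points of $T^*\mathcal F_\lambda$. In [RTV] they are written as partitions with blocks $J^{-1}(k)$.

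Let $R=\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1},h^{\pm1}]$. For each $k$, let $\Gamma_k$ be a set of $\lambda_k$ variables. Let $\mathcal A$ be the ring of Laurent polynomials over $R$ in these variables that are symmetric in each $\Gamma_k$. For $f\in\mathcal A$, define $f_J\in R$ by substituting
$$\Gamma_k=\{z_a: J(a)=k\}.$$

We use only the standard description of $K=K_{\mathbb T}(T^*\mathcal F_\lambda)$; see [CG, Ch. 5–6], recalled in [RTV, §2]:

> $K$ is the quotient of $\mathcal A$ by the relations $e(\Gamma)=e(z)$, where $e$ runs over symmetric Laurent polynomials in $n$ variables. Restriction to the fixed point $J$ is $f\mapsto f_J$. A class is determined by its restrictions.

Call $(a,b)$ a *$J$-pair* if $J(a)<J(b)$. Put
$$
v_J=\prod_{\substack{J\text{-pairs }(a,b)\\ b<a}}(1-hz_b/z_a),
\qquad
d_J=v_J\prod_{\substack{J\text{-pairs }(a,b)\\ a<b}}(1-z_b/z_a).
$$
The binomial factors of $d_J$ are pairwise non-associate primes of the factorial ring $R$.

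Define the *$J$-degree* by $\deg z_a=J(a)$ and $\deg h=0$. For $g\in R$, let $[g]_J$ be the smallest real interval containing the $J$-degrees of the monomials of $g$. It is empty if $g=0$. Since $R$ is a domain,
$$
[gg']_J=[g]_J+[g']_J,\qquad [d_J]_J=[0,D],\quad\text{where } D=\sum_{k<l}\lambda_k\lambda_l(l-k). \tag{1}
$$
Call $g$ *$J$-small* if $[g]_J\subset[0,D-1]$.

Finally, let $r_J(p,k)=\#\{a\le p: J(a)\le k\}$. The Bruhat order is defined by $J\le I$ if $r_J(p,k)\ge r_I(p,k)$ for all $p,k$.

**Theorem** ([RTV, Theorems 3.1 and 6.7]).

**(a)** *For every word $I$ there is a unique class $\kappa_I\in K$ such that*

- **(I)** *$v_J$ divides $(\kappa_I)_J$ for every $J$;*
- **(II)** *$(\kappa_I)_I=d_I$;*
- **(III)** *$(\kappa_I)_J$ is $J$-small for every $J\ne I$.*

*This class also satisfies*

- **(0)** *$(\kappa_I)_J=0$ unless $J\le I$.*

**(b)** *We have $(\kappa_I)_J=(W_I)_J/E_J$ for all $I,J$. Here $W_I$ is the trigonometric weight function and $E$ is its normalizing factor, both recalled in Section 4.*

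The statement in [RTV] has a further parameter $\sigma\in S_n$, which amounts to a relabelling. Let $\sigma$ act by $z_a\mapsto z_{\sigma(a)}$, fixing all other variables, and write $J\sigma=J\circ\sigma$. Directly from the definitions,
$$
(\sigma f)_J=\sigma(f_{J\sigma}),\qquad [\sigma g]_J=[g]_{J\sigma}. \tag{2}
$$
The data attached to $\sigma$ in [RTV] are
$$
e^{vert}_{\sigma,J,-}=\sigma(v_{J\sigma}),\qquad P_{\sigma,J}\,e_{\sigma,J}=\sigma(d_{J\sigma}),\qquad W_{\sigma,I}=\sigma(W_{I\sigma}),
$$
and $J\le_\sigma I$ means $J\sigma\le I\sigma$. So the theorem above gives the statement for every $\sigma$, with $\kappa_{\sigma,I}=\sigma(\kappa_{I\sigma})$.

## 2. Earlier proofs, and what is new

There are three established routes to existence.

1. **Explicit formulas.** In [RTV, §§5–6], $W_I$ is expanded as a sum over filled tables. Five lemmas analyse the terms to obtain polynomiality, triangularity, divisibility, normalization and smallness. The description of the image of the localization map then produces a class in $K$. Other slopes are treated in [RTV2].

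2. **General geometry.** Okounkov constructs stable envelopes for a much larger class of varieties [O1, O2].

3. **Motivic Chern classes.** Fehér, Rimányi and Weber prove that motivic Chern classes of Schubert cells satisfy axioms of this kind, and identify them with weight functions [FRW1, FRW2]. They use normal crossing resolutions, the localization formula and Białynicki-Birula decompositions. Koncki and Weber extend this to other slopes [KW1].

It is also known that these classes obey recursions given by Demazure–Lusztig operators [L]. The recursion used below appears for weight functions in [RTV, Corollary 6.11]. Versions for stable envelopes and motivic Chern classes are in [SZZ, AMSS, MNS, KZ, KW2]. Up to conventions, our operator is the left operator of Mihalcea, Naruse and Su [MNS]. To my knowledge, these works obtain the axioms from one of the three routes above, and use the recursion to compute or compare the classes.

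**What is new** is the direct proof that the operator transports the axioms themselves (Proposition 1). This makes the recursion a complete existence proof, starting from a single product. The proof needs no weight functions, tables, resolutions, braid relations or Yang–Baxter equation. It never leaves the ring $\mathcal A$, so it needs no description of the image of localization either.

Part (b) then requires the restrictions of just one weight function, for which only one term survives. No divisibility or degree estimate for weight functions has to be proved.

The uniqueness argument is the usual one of [MO] and [RTV], included for completeness. The degree count is in the spirit of the rigidity arguments of [O1, SZZ]. The separate results of [RTV] on Gelfand–Zetlin and Bethe algebras are not discussed here.

## 3. Proof of part (a)

### Uniqueness

Suppose that $f\in\mathcal A$ represents a nonzero difference of two solutions of (I)–(III). Then every $f_J$ is $J$-small and divisible by $v_J$. Let $J$ be the lexicographically largest word with $f_J\ne0$.

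Take a $J$-pair $(a,b)$ with $a<b$. Exchanging the letters in positions $a$ and $b$ gives a lexicographically larger word $J'$. Hence
$$f_J\equiv f_{J'}=0 \pmod{z_a-z_b}.$$
It follows that $d_J$ divides $f_J$. By (1), the interval $[f_J]_J$ has length at least $D$. This contradicts smallness.

### Existence

Call $f\in\mathcal A$ a *solution for $I$* if its restrictions satisfy (0)–(III). For the weakly increasing word $I_0$, take
$$
f^0=\prod_{k=1}^N\ \prod_{\gamma\in\Gamma_k}\ \prod_{b:\,I_0(b)>k}(1-z_b/\gamma).
$$
Its restriction to $I_0$ is $d_{I_0}$. If $J\neq I_0$, then $J(b)<I_0(b)$ for some $b$, because the two words have the same sum. So $f^0_J$ contains the factor $1-z_b/z_b=0$. Thus $f^0$ is a solution for $I_0$.

Now fix $i$. Write $s=s_i=(i\ \ i+1)$ and $x=z_i/z_{i+1}$, and define
$$
T_if=\frac{(1-hx)\,sf+(h-1)\,x\,f}{1-x}. \tag{3}
$$
The numerator vanishes at $z_i=z_{i+1}$, so $T_i$ maps $\mathcal A$ to $\mathcal A$.

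Every word other than $I_0$ has the form $Is_i$, where $I(i)<I(i+1)$ and hence $I$ is lexicographically smaller. Existence therefore follows by induction from the next proposition.

**Proposition 1.** *If $I(i)<I(i+1)$ and $f$ is a solution for $I$, then $g=T_if$ is a solution for $Is$.*

*Proof.* By (2) and (3), for every word $J$,
$$
(1-x)\,g_J=(1-hx)\,s(f_{Js})+(h-1)\,x\,f_J. \tag{$*$}
$$

**(0).** If $g_J\ne0$, then $J\le I$ or $Js\le I$ by $(*)$. The lifting property of the Bruhat order gives $J\le Is$.

To check this directly, note that $s$ affects $r(p,k)$ only for $p=i$. So $r_J(p,k)\ge r_{Is}(p,k)$ for $p\ne i$. The case $p=i$ follows because every word $L$ satisfies
$$r_L(i,k)\ge\max\{r_L(i-1,k),\ r_L(i+1,k)-1\},$$
with equality for $L=Is$.

**(I).** The transposition $s$ maps $Js$-pairs bijectively to $J$-pairs. It preserves the relative order of the two entries unless they are $i$ and $i+1$. So every factor of $v_J$, except possibly $1-hx$, is a factor of $s(v_{Js})$. Hence $v_J$ divides both terms on the right of $(*)$. Since $v_J$ is coprime to $1-x$, it divides $g_J$.

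**(II).** We have $Is\not\le I$, as one sees at $(p,k)=(i,I(i))$. Thus $f_{Is}=0$, and $(*)$ gives
$$g_{Is}=\frac{1-hx}{1-x}\,s(d_I).$$
By the same bijection of pairs, $d_{Is}$ is obtained from $s(d_I)$ by replacing the factor $1-x$ with $1-hx$. So $g_{Is}=d_{Is}$.

**(III).** Let $J\ne Is$. The $J$-degree of $x$ is $\delta=J(i)-J(i+1)$. Let
$$X=[1-x]_J=[1-hx]_J$$
be the interval with endpoints $0$ and $\delta$. We claim that both terms on the right of $(*)$ have all their $J$-degrees in $X+[0,D-1]$.

- The first term does: $Js\neq I$, so $s(f_{Js})$ is $J$-small by (2).
- If $J\ne I$, the second term does, because $f_J$ is $J$-small and $\delta\in X$.
- If $J=I$, then $\delta\le-1$, so $[xf_I]_I=[\delta,\delta+D]\subset[\delta,D-1]=X+[0,D-1]$.

By $(*)$ and (1), we get $X+[g_J]_J\subset X+[0,D-1]$. Comparing endpoints shows that $g_J$ is $J$-small. $\square$

This completes the proof of part (a), and so of [RTV, Theorem 3.1].

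## 4. Proof of part (b)

### The weight functions

For variables $t=(t_1,\dots,t_m)$ and a subset $B=\{b_1<\dots<b_m\}\subset\{1,\dots,n\}$, put
$$
u_B(t;z)=\prod_{r=1}^m\Big(\prod_{c<b_r}(1-hz_c/t_r)\prod_{c>b_r}(1-z_c/t_r)\Big).
$$
For Laurent polynomials $f,g$, put
$$
\langle f,g\rangle=\operatorname{Sym}_t(\omega fg),\qquad \omega=\prod_{p<q}\frac{t_p-ht_q}{t_p-t_q},
$$
where $\operatorname{Sym}_t$ is the sum over all permutations of $t$. This is again a Laurent polynomial, since it is an antisymmetric Laurent polynomial divided by the Vandermonde determinant.

For $k<N$, let $t^{(k)}$ be a list of $\lambda_1+\dots+\lambda_k$ variables. The weight function $W_I(t^{(1)},\dots,t^{(N-1)};z)$ equals $1$ if $N=1$. For $N>1$, set $t=t^{(N-1)}$, $m=n-\lambda_N$ and $B=\{a:I(a)<N\}$. Let $\bar I$ be the word $I$ with all letters $N$ deleted. Then
$$
W_I=(1-h)^m\,\big\langle\, u_B(t;z),\ W_{\bar I}(t^{(1)},\dots,t^{(N-2)};t)\,\big\rangle. \tag{4}
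$$
This is the definition [RTV, (4.1)–(4.2)], with the symmetrizations performed one at a time. (In (4.2) there, the index $c$ is to run over all variables of $t^{(k+1)}$, as in the examples of that paper.)

The normalizing factor is
$$
E=\prod_{k<N}\ \prod_{p,q}\big(1-h\,t^{(k)}_q/t^{(k)}_p\big).
$$
We map $W_I$ and $E$ into $\mathcal A$ by substituting $t^{(k)}=\Gamma_1\cup\dots\cup\Gamma_k$. This defines $(W_I)_J$ and $E_J$, and clearly $E_J\neq0$.

We show that $W_I$ and $E\kappa_I$ have the same initial value and the same recursion.

**Lemma 2.** *Let $I=I_0$. Then $(W_I)_I=E_Id_I$, and $(W_I)_J=0$ for $J\ne I$.*

*Proof.* Use induction on $N$, the case $N=1$ being trivial. Here $B=\{1,\dots,m\}$. The restriction of (4) to $J$ is a sum over the substitutions $t_r=z_{c_r}$, where $(c_1,\dots,c_m)$ is an ordering of $\{c:J(c)<N\}$.

The factor $u_B$ vanishes if $c_r>r$ for some $r$. So a nonzero term must have $c_r=r$ for all $r$, which requires $J^{-1}(N)=I^{-1}(N)$. In that term the denominator of $\omega$ cancels against factors of $u_B$, leaving
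$$
(W_I)_J=(W_{\bar I})_{\bar J}\ \prod_{a,b\le m}(1-hz_b/z_a)\prod_{a\le m<b}(1-z_b/z_a).
$$
The first product is the factor $k=N-1$ of $E_I$. The second is $d_I/d_{\bar I}$. The induction hypothesis finishes the proof. $\square$

**Lemma 3.** *If $I(i)<I(i+1)$, then $T_iW_I=W_{Is_i}$.*

*Proof.* Write $T_i^z$ for $T_i$, and $T^t_r$ for the same operator in the variables $t_r,t_{r+1}$. We need two properties of these operators.

First, by (3), $T_i^z$ is linear over functions symmetric in $z_i,z_{i+1}$, and
$$
T^z_i1=1,\qquad T^z_iz_{i+1}=hz_i,\qquad T^z_iz_i=z_{i+1}+(1-h)z_i. \tag{5}
$$

Second, $T_r^t$ has the self-adjointness familiar from Hall–Littlewood theory:
$$
\langle T^t_rf,g\rangle=\langle f,T^t_rg\rangle. \tag{6}
$$
Indeed, let $\tau$ exchange $t_r$ and $t_{r+1}$. By (3),
$$
\omega\,(g\,T^t_rf-f\,T^t_rg)=\Big(\omega\,\frac{t_{r+1}-ht_r}{t_{r+1}-t_r}\Big)\,\big(g\,\tau(f)-f\,\tau(g)\big).
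$$
The first factor on the right is $\tau$-symmetric and the second is $\tau$-antisymmetric. So $\operatorname{Sym}_t$ kills their product.

Now use induction on $N$; for $N=1$ there is nothing to prove. Since $I(i)<N$, we have $i=b_r$ for some $r$.

*Case 1: $I(i+1)=N$.* Passing from $I$ to $Is_i$ leaves $\bar I$ unchanged and replaces $B$ with $B'=(B\setminus\{i\})\cup\{i+1\}$. We have
$$u_B=F\cdot(1-z_{i+1}/t_r),\qquad u_{B'}=F\cdot(1-hz_i/t_r),$$
where $F$ is symmetric in $z_i,z_{i+1}$. So $T_i^zu_B=u_{B'}$ by (5), and the claim follows from (4).

*Case 2: $I(i+1)<N$.* Now $i+1=b_{r+1}$. Passing to $Is_i$ leaves $B$ unchanged and replaces $\bar I$ with $\bar Is_r$. We have
$$
u_B=F\cdot(t_r-z_{i+1})(t_{r+1}-hz_i)=F\cdot(t_rt_{r+1}+hz_iz_{i+1}-G),
$$
where $F$ is symmetric both in $z_i,z_{i+1}$ and in $t_r,t_{r+1}$, and $G=ht_rz_i+t_{r+1}z_{i+1}$. By (5),
$$
T_i^zG=h\big(t_rz_{i+1}+t_{r+1}z_i+(1-h)t_rz_i\big)=T^t_rG.
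$$
Hence $T_i^zu_B=T_r^tu_B$. (This is a form of the two-variable identity behind [RTV, Lemma 6.9].) By (6) and the induction hypothesis,
$$
\langle T^z_iu_B,W_{\bar I}\rangle=\langle T^t_ru_B,W_{\bar I}\rangle=\langle u_B,T^t_rW_{\bar I}\rangle=\langle u_B,W_{\bar Is_r}\rangle .
$$
The claim again follows from (4). $\square$

**End of the proof.** By $(*)$, if all restrictions of an element of $\mathcal A$ vanish, the same holds for its image under $T_i$. So $T_i$ acts on $K$. It commutes with multiplication by $E$, which does not involve $z$.

Lemma 2 says that $W_{I_0}=E\kappa_{I_0}$ in $K$. If $W_I=E\kappa_I$ and $I(i)<I(i+1)$, then Lemma 3 and Proposition 1 give
$$W_{Is_i}=T_iW_I=E\,T_i\kappa_I=E\,\kappa_{Is_i}.$$
Thus $W_I=E\kappa_I$ for every $I$, which is part (b). $\square$

## 5. Complement: Newton polytopes and arbitrary slopes

This section is not needed for the theorem. It shows that the same induction gives the stronger smallness conditions studied later in [O1, RTV2, FRW1, KW1].

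Let $\mathcal N(g)\subset\mathbb R^n$ be the Newton polytope of $g\in R$ in the variables $z$. A *slope* is a function $\mu:\{1,\dots,N\}\to\mathbb R$. Put
$$\mu_J=\big(\mu(J(1)),\dots,\mu(J(n))\big),\qquad Z_J=\mathcal N(d_J)+\mu_J.$$

**Proposition 4.** *For every slope $\mu$ and every word $I$, some $f\in\mathcal A$ satisfies (0), (I), (II) and*
$$\mathcal N(f_J)+\mu_I\subset Z_J\quad\text{for all }J.$$
*If $\mu(k)=-\varepsilon k$ with $0\le\varepsilon\le1/N$, one can take $f$ to represent $\kappa_I$. In particular, $\mathcal N((\kappa_I)_J)\subset\mathcal N(d_J)$.*

*Proof.* For $I_0$, take $f^0$. Suppose that $f$ works for $I$ and that $I(i)<I(i+1)$. Let $\alpha\in\mathbb Z^n$ be the exponent vector of $x$. Then
$$\mu_{Is}=\mu_I+\theta\alpha,\qquad\text{where }\theta=\mu(I(i+1))-\mu(I(i)).$$
Choose an integer $c$ with $c+\theta\in[0,1]$, and put
$$
g=\frac{(1-hx)\,sf+(h-1)\,x^cf}{1-x}\in\mathcal A .
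$$
Up to conventions, this is the twisted operator of [KW2]. The proofs of (0), (I) and (II) in Proposition 1 apply unchanged.

Let $X=\mathcal N(1-x)=\mathcal N(1-hx)$ be the segment from $0$ to $\alpha$. The bijection between $Js$-pairs and $J$-pairs gives $s(Z_{Js})=Z_J$. Therefore
$$
\begin{aligned}
\mathcal N\big((1-hx)\,s(f_{Js})\big)+\mu_{Is}&=X+s\big(\mathcal N(f_{Js})+\mu_I\big)\subset X+Z_J,\\
\mathcal N(x^cf_J)+\mu_{Is}&=(c+\theta)\alpha+\mathcal N(f_J)+\mu_I\subset X+Z_J.
\end{aligned}
$$
By convexity, $X+\mathcal N(g_J)+\mu_{Is}\subset X+Z_J$. Comparing the maxima of each linear form on the two sides cancels $X$. So $g$ works for $Is$.

If $\mu(k)=-\varepsilon k$ with $0\le\varepsilon\le1/N$, then $\theta\in[-1,0]$ at every step. We may then always choose $c=1$, which is the recursion that produces $\kappa_I$. $\square$

## References

- **[AMSS]** P. Aluffi, L. C. Mihalcea, J. Schürmann, C. Su, *Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem*, arXiv:1902.10101.
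- **[CG]** N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- **[FRW1]** L. M. Fehér, R. Rimányi, A. Weber, *Motivic Chern classes and K-theoretic stable envelopes*, arXiv:1802.01503.
- **[FRW2]** L. M. Fehér, R. Rimányi, A. Weber, *Characteristic classes of orbit stratifications, the axiomatic approach*, arXiv:1811.11467.
- **[KW1]** J. Koncki, A. Weber, *Twisted motivic Chern class and stable envelopes*, Adv. Math. 404 (2022).
- **[KW2]** J. Koncki, A. Weber, *Hecke algebra action on twisted motivic Chern classes and K-theoretic stable envelopes*, arXiv:2301.12746.
- **[KZ]** A. Knutson, P. Zinn-Justin, *Schubert puzzles and integrability II: multiplying motivic Segre classes*, arXiv:2102.00563.
- **[L]** G. Lusztig, *Equivariant K-theory and representations of Hecke algebras*, Proc. Amer. Math. Soc. 94 (1985).
- **[MNS]** L. C. Mihalcea, H. Naruse, C. Su, *Left Demazure–Lusztig operators on equivariant (quantum) cohomology and K-theory*, arXiv:2008.12670.
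- **[MO]** D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).
- **[O1]** A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.
- **[O2]** A. Okounkov, *Inductive construction of stable envelopes*, arXiv:2007.09094.
- **[RTV]** R. Rimányi, V. Tarasov, A. Varchenko, *Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety*, arXiv:1411.0478. Numbering refers to the arXiv version.
- **[RTV2]** R. Rimányi, V. Tarasov, A. Varchenko, *Elliptic and K-theoretic stable envelopes and Newton polytopes*, arXiv:1705.09344.
- **[SZZ]** C. Su, G. Zhao, C. Zhong, *On the K-theory stable bases of the Springer resolution*, arXiv:1708.08013.
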